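\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{An identity between Mahler measures from Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this note we deduce the identity
\begin{equation}\label{main}
m(y^2+2xy+y-x^3-2x^2-x)=\frac57\,m(y^2+4xy+y-x^3+x^2)
\end{equation}
from Jensen's formula and Cauchy's theorem alone. Here
\[
m(P)=\int_0^1\!\!\int_0^1
\log\bigl|P(e^{2\pi i\theta_1},e^{2\pi i\theta_2})\bigr|
\,d\theta_1\,d\theta_2
\]
denotes the \emph{logarithmic Mahler measure} of $P$.

Both polynomials define the elliptic curve $E\colon Y^2+Y=X^3-X$ of
conductor $37$, and the identity comes from the conjectural link between
Mahler measures and $L$-values \cite{Bo}, \cite{De}, \cite{RV1}. It was
found numerically by Boyd \cite{Bo} and proved by Rodriguez-Villegas
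\cite{RV2}, whose proof is the only earlier one we know. He writes both
measures as regulators of elements of $K_2(E)\otimes\mathbb Q$, identifies
the homology classes of the paths of integration by deforming each
polynomial in a family, and compares the regulators through Bloch's formula
\cite{Bl} for them in terms of the elliptic dilogarithm. For later work
along these lines see \cite{LR}, \cite{Me}.

We keep his idea that \eqref{main} should follow from Steinberg relations.
However, we use a model of the curve on which enough of these relations are
visible to apply them directly to integrals over one circle. No theory of
elliptic curves is then needed, and no result of the papers just cited is
used. Writing $P_2$ and $P_1$ for the polynomials on the left and right of
\eqref{main} respectively, we will exhibit an integral $\mu$ such that
$m(P_2)=5\mu$ and $m(P_1)=7\mu$.

\section{Six relations on the curve}

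Since $P_1(x,y)=P_2(x,y+x)$, one quadratic describes the zeros of both
polynomials:
\begin{equation}\label{PQ}
P_1\bigl(x,-x(1+s)\bigr)=P_2(x,-xs)=x^2\,Q(x,s),
\end{equation}
where
\[
Q(x,s)=s^2-\Bigl(2+\frac1x\Bigr)s-\frac{(1+x)^2}{x}\,.
\]
Put
\[
u=1/s,\qquad v=1+x,\qquad t=1+u,\qquad w=1+uv\,.
\]
Then $xu^2Q=(v-1)-(2v-1)u-u^2v^2=u+v-w^2$, so the curve $Q=0$ takes the form
\begin{equation}\label{curve}
w^2=u+v\,.
\end{equation}
On this curve we have
\begin{align}
1+uv&=w, & 1+\frac vu&=\frac{w^2}u, & 1-\frac{uvw}x&=u,\label{rowA}\\
1+u&=t, & 1+\frac{ux}t&=\frac wt, & 1+\frac xt&=\frac{w^2}t\,.\label{rowB}
\end{align}
The last relation in \eqref{rowA} holds because
\[
(u-1)x=(u-1)(v-1)=w-w^2=-uvw\,.
\]
Each of the other five restates \eqref{curve} or the definition of $t$ or
$w$.

\section{A pairing on a circle}

Let $C$ be a circle $|x|=\rho$ with $0<\rho<1$, oriented counterclockwise.
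For smooth functions $f,g\colon C\to\C^*$ such that $f$ has a continuous
logarithm on $C$, set
\[
\pair fg=\Re\Bigl(\frac1{2\pi i}\int_C\log f\;\frac{dg}g\Bigr).
\]
Another choice of $\log f$ changes the number in parentheses by an integer
multiple of $2\pi i$, so $\pair fg$ is well defined. The pairing turns
products into sums in each argument, and $\pair f{-g}=\pair fg$. If $g$ too
has a continuous logarithm, integration by parts gives
\begin{equation}\label{skew}
\pair fg=-\pair gf,\qquad \pair ff=0\,.
\end{equation}
Moreover, for smooth $h\colon C\to\C^*$,
\begin{equation}\label{stein}
\pair{1+h}h=0\qquad\text{if $h$ takes no value in $(-\infty,-1]$.}
\end{equation}
This is Cauchy's theorem for the integral of $z^{-1}\log(1+z)$ along the
loop $h$, the integrand being holomorphic on the simply connected domain
$\C\setminus(-\infty,-1]$.

Suppose now that $s$ is a smooth function on $C$ with
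\begin{equation}\label{hyp}
Q(x,s)=0,\qquad \Re s>0\,;
\end{equation}
we produce $C$ and $s$ in \S3. Then $u$, $v$ and $t$ have positive real
part, so $uv$ and $v/u$ avoid $(-\infty,0]$, and so does $w=1+uv$. In
particular, $t,u,v,w$ all have continuous logarithms. The relations
\eqref{rowA} and \eqref{rowB} compute $1+h$ for
\[
h=uv,\quad v/u,\quad u-1,\quad u,\quad ux/t,\quad x/t,
\]
and \eqref{stein} applies to each of these nowhere vanishing functions.
Indeed, the first two avoid $(-\infty,0]$, the next two have real part
greater than $-1$, and the last two have modulus less than $1$ because
$|t|^2>1+|u|^2$.

Let $\mu=\pair wu$. With the help of \eqref{skew}, the relations
\eqref{rowA} give
\begin{align*}
0&=\pair w{uv}=\mu+\pair wv,\\
0&=\pair{w^2/u}{v/u}=2\pair wv-2\mu-\pair uv,\\
0&=\pair u{uvw/x}=\pair uv-\mu-\pair ux\,.
\end{align*}
Thus in turn $\pair wv=-\mu$, $\pair uv=-4\mu$ and $\pair ux=-5\mu$.
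Likewise the relations \eqref{rowB} give
\begin{align*}
0&=\pair tu,\\
0&=\pair{w/t}{ux/t}=\mu+\pair w{x/t}-\pair tu-\pair tx,\\
0&=\pair{w^2/t}{x/t}=2\pair w{x/t}-\pair tx,
\end{align*}
whence $\pair w{x/t}=\mu$ and $\pair tx=2\mu$. As $s=1/u$ and $1+s=t/u$, we
conclude that
\begin{equation}\label{fiveseven}
\pair sx=5\mu,\qquad \pair{1+s}x=7\mu\,.
\end{equation}

\section{The pairing and Mahler's measure}

Let $|x|=1$ and put $r=(1+x)^2/x=2+2\Re x$, so that $0\le r\le4$. Label the
roots $s,s'$ of $Q(x,\cdot)$ so that $\Re s\ge\Re s'$. They satisfy
\[
s+s'=2+\bar x,\qquad ss'=-r,\qquad (1+s)(1+s')=1-x\,.
\]
We claim that
\begin{equation}\label{roots}
\Re s'\le0,\qquad \Re s\ge1,\qquad |s'|\le1,\qquad |1+s'|\le1\,.
\end{equation}
From $\Re(s+s')=1+r/2$ we get $\Re s>0$, and then $s'=-\kappa\bar s$ with
$\kappa=r/|s|^2\ge0$. This gives the first inequality and hence the second.
It also gives $(1-\kappa)\Re s=1+r/2$, so that $\kappa<1$ and
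\[
|s|-|s'|=(1-\kappa)|s|\ge1+r/2\,.
\]
If $|s'|>1$ we would have $r=|ss'|>|s|>2+r/2$, contrary to $r\le4$. Finally,
$|1+s'|=|1-x|/|1+s|\le1$ since $|1+s|\ge2$. This proves \eqref{roots}.

By \eqref{PQ}, the roots in $y$ of the monic quadratic $P_2$ have moduli
$|s|$ and $|s'|$, and those of $P_1$ have moduli $|1+s|$ and $|1+s'|$.
Jensen's formula
$\int_0^1\log|e^{2\pi i\theta}-\alpha|\,d\theta=\log\max(1,|\alpha|)$ and
\eqref{roots} therefore yield
\begin{equation}\label{jensen}
\begin{aligned}
m(P_2)&=\Re\Bigl(\frac1{2\pi i}\int_{|x|=1}\log s\;\frac{dx}x\Bigr),\\
m(P_1)&=\Re\Bigl(\frac1{2\pi i}\int_{|x|=1}\log(1+s)\;\frac{dx}x\Bigr).
\end{aligned}
\end{equation}

By \eqref{roots} and the continuity of the roots, for all $x$ in a thin
annulus around $|x|=1$ exactly one of the two roots of $Q(x,\cdot)$ has real
part greater than $1/2$. This root is simple, so it extends $s$
holomorphically to the annulus, where the principal branches of $\log s$ and
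$\log(1+s)$ are then holomorphic as well. Choose for $C$ any circle
$|x|=\rho<1$ in the annulus. Then \eqref{hyp} holds, and Cauchy's theorem
moves the integrals \eqref{jensen} to $C$. From \eqref{fiveseven} we obtain
\[
m(P_2)=\pair sx=5\mu,\qquad m(P_1)=\pair{1+s}x=7\mu,
\]
and \eqref{main} is proved.

\bigskip
\noindent{\bf Remarks.}\ 1. The pairing of \S2 is not new. Integration by
parts shows that
\[
2\pi\pair fg=\int_C\bigl(\log|f|\;d\arg g-\log|g|\;d\arg f\bigr),
\]
which is the regulator integral of Beilinson and Bloch \cite{Be}, \cite{Bl},
and \eqref{stein} is an easy case of its Steinberg relation. The passage
from a Mahler measure to such an integral by Jensen's formula is that of
\cite{De}, \cite{RV1}. What we add is the list \eqref{rowA}, \eqref{rowB},
which replaces the divisor computations and the elliptic dilogarithm in
\cite{RV2}, and the estimate \eqref{roots}, which replaces the study of the
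two families and of the homology classes.

\smallskip
2. The model \eqref{curve} was found by taking for $v$ and $u$ the
$X$-coordinates of a point of $E$ and of its translate by $(0,0)$. Such
coordinates are familiar from the theory of Somos-4 sequences; see
\cite{Ho}.

\begin{thebibliography}{RV2}

\bibitem[Be]{Be} A. A. Beilinson, \emph{Higher regulators and values of
$L$-functions of curves}, Funct. Anal. Appl. \textbf{14} (1980), 116--118.

\bibitem[Bl]{Bl} S. Bloch, \emph{Higher regulators, algebraic $K$-theory,
and zeta functions of elliptic curves}, CRM Monograph Series 11, Amer. Math.
Soc., 2000.

\bibitem[Bo]{Bo} D. W. Boyd, \emph{Mahler's measure and special values of
$L$-functions}, Experiment. Math. \textbf{7} (1998), 37--82.

\bibitem[De]{De} C. Deninger, \emph{Deligne periods of mixed motives,
$K$-theory and the entropy of certain $\mathbb Z^n$-actions}, J. Amer. Math.
Soc. \textbf{10} (1997), 259--281.

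\bibitem[Ho]{Ho} A. N. W. Hone, \emph{Elliptic curves and quadratic
recurrence sequences}, Bull. London Math. Soc. \textbf{37} (2005), 161--171.

\bibitem[LR]{LR} M. N. Lal\'{\i}n and M. D. Rogers, \emph{Functional
equations for Mahler measures of genus-one curves}, Algebra Number Theory
\textbf{1} (2007), 87--117.

\bibitem[Me]{Me} A. Mellit, \emph{Elliptic dilogarithms and parallel lines},
arXiv:1207.4722.

\bibitem[RV1]{RV1} F. Rodriguez-Villegas, \emph{Modular Mahler measures I},
Topics in number theory (University Park, PA, 1997), Kluwer, 1999, 17--48.

\bibitem[RV2]{RV2} F. Rodriguez-Villegas, \emph{Identities between Mahler
measures}, Number theory for the millennium III (Urbana, IL, 2000),
A K Peters, 2002, 223--229; arXiv:math/0612670.

\end{thebibliography}

\end{document}
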